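\documentclass{scrartcl}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\told}{t^{\mathrm{old}}}
\newcommand{\uold}{u^{\mathrm{old}}}
\newcommand{\etaold}{\eta^{\mathrm{old}}}
\newcommand{\tnew}{t^{\mathrm{new}}}
\newcommand{\unew}{u^{\mathrm{new}}}
\newcommand{\etanew}{\eta^{\mathrm{new}}}

\title{Global Convergence of Relaxation Methods\\ Through Degenerate Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relaxation corrects each step of an integrator for $u'=f(u)$ along a secant, so
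that a functional $\eta$ evolves correctly. The general existence and order
theorem of Ranocha, L\'oczi, and Ketcheson requires $\eta''(f,f)\neq0$, which
fails on every rotating orbit of the pendulum, and it concerns a single step.
We prove that unmodified relaxation one-step and strongly stable multistep
methods of order $p\ge3$ pass through simple zeros of $\eta''(f,f)$ and
converge, unless the step size $h$ lies in explicit windows of relative width
$\O(h^{(p-2)/2})$. This width is sharp. At a fixed relative distance from the
windows, the global error is $\O(h^p)$ plus an explicit logarithmic peak at each
zero. Longer secants give uniform order $p$ for all $p\ge2$ and all small $h$,
also at multiple zeros. Finally, we find an additional root condition that
governs the stability of relaxation multistep methods for non-conserved
functionals. A standard relaxation version of BDF4 violates it for $u'=-u$.
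\end{abstract}

\section{Introduction}

Let $u$ solve the initial-value problem
\begin{equation}\label{eq:ode}
  u'(t)=f(u(t)),\qquad u(0)=u^0,\qquad 0\le t\le T,
\end{equation}
in a real Banach space $X$, and let $\eta$ be a smooth functional, such as an
energy or an entropy. A \emph{relaxation method} first takes a step of size $h$
with a baseline scheme of order $p$. It then rescales the increments of $u$ and
$t$ by a factor $\gamma\approx1$, chosen such that $\eta$ is conserved or follows
a given estimate. Linear invariants are not disturbed by this correction.

To leading order, the derivative of the equation for $\gamma$ is a multiple of
$h^2q(t)$, where
\begin{equation}\label{eq:q}
  q(t)=\eta''(u(t))\bigl(u'(t),u'(t)\bigr).
\end{equation}
We call $t$ \emph{degenerate} if $q(t)=0$. If $\eta$ is not convex, $q$ can change
sign, and then neither a smaller step size nor a small change of the data removes
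the degenerate times. This happens for the rotating pendulum and for Kepler
orbits of eccentricity greater than $\sqrt{5/8}$. Our aim is to determine when a
relaxation method can be run over all of $[0,T]$, and to find its global error.

\subsection{Related Work}

Relaxation originates in \cite{sanz,dekker} and was developed for Runge--Kutta
methods in \cite{calvo06,ketcheson,rsdpk}. The closest earlier work is that of
Ranocha, L\'oczi, and Ketcheson \cite{rlk}, whose framework we use. Building on
\cite{calvo10}, their Theorems~2.13 and~2.14 show that a step of any method of
order $p\ge2$, taken from accurate previous values, has a relaxation parameter
$\gamma=1+\O(h^{p-1})$ and a local error $\O(h^{p+1})$. For convex $\eta$ they
assume $q\neq0$. For general $\eta$ they assume a condition that is equivalent
to $q\ne0$ when $\eta$ is an invariant.

Later extensions include Hamiltonian problems \cite{rk}, implicit-explicit
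methods \cite{llz}, several invariants \cite{biswas}, multiderivative methods
\cite{schuetz}, and step size control \cite{bleecke}. The theorems of \cite{rlk}
are still used with the same hypotheses in \cite[Theorem~1]{izgin}. The recent
global estimates of Jin and Maierhofer \cite{jin}, for one-step schemes applied
to the nonlinear Schr\"odinger equation, also rest on a non-degeneracy condition.
We know of no convergence result across a zero of $q$. Such zeros are also known
to obstruct symplectic-energy-momentum integrators \cite{shibberu}.

For multistep methods, zero-stability is deduced in \cite[Section~5.1]{rlk} from
$\gamma=1+\O(h^{p-1})$. However, $\gamma$ depends on the errors of the preceding
steps, so that this bound and stability have to be proved together. To do so we
use norms adapted to companion matrices, a classical device
\cite[Sections~III.4--III.5]{hnw}.

\subsection{Outline of the Article}

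Section~\ref{sec:step} analyzes one step and weakens the hypothesis $q\ne0$ to a
lower bound of size $h^{p/2}$ on a discrete version of $q$.
Section~\ref{sec:global} contains the main result, Theorem~\ref{thm:main}, on
convergence through simple zeros of $q$, and shows that it is sharp. In
Section~\ref{sec:long}, longer secants are used to treat arbitrary zero sets.
Section~\ref{sec:stability} derives the root condition for general estimates of
$\eta$. Worked examples follow in Section~\ref{sec:examples}, and
Section~\ref{sec:summary} lists conclusions and open cases.

\section{A Single Relaxation Step}\label{sec:step}

We assume that $f$ and $\eta$ are smooth, with bounded derivatives, on a
neighborhood of $u([0,T])$, and we extend $u$ slightly beyond $[0,T]$. The flow is
denoted by $\varphi_t$.

Given $(t^{n-j},u^{n-j})$ for $1\le j\le k$, put $\tnew=t^{n-1}+h$ and
$\omega_j=(\tnew-t^{n-j})/h$. A uniform grid has $\omega=\bar\omega:=(1,\dots,k)$.
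The baseline method and the estimate of $\eta$ are
\begin{equation}\label{eq:method}
  \unew=\sum_{j=1}^k\alpha_j(\omega)u^{n-j}+h\Psi,\qquad
  \etanew=\sum_{j=1}^k\hat\alpha_j(\omega)\eta(u^{n-j})+h\Theta,
\end{equation}
where $\sum_j\alpha_j=\sum_j\hat\alpha_j=1$ and $\Psi,\Theta$ are functions of
$(h,\omega,u^{n-1},\dots,u^{n-k})$. This form includes explicit and implicit
Runge--Kutta methods and variable step size linear multistep methods. For fixed
weights $\nu_j\ge0$ with sum one, let
\[
  (\told,\uold,\etaold)=\sum_{j=1}^k\nu_j\bigl(t^{n-j},u^{n-j},\eta(u^{n-j})\bigr),
  \qquad M_l=\sum_{j=1}^k\nu_j\omega_j^l\ge1 .
\]
As in \cite{rlk}, define
\begin{equation}\label{eq:relax}
\begin{gathered}
  t_\gamma=\told+\gamma(\tnew-\told),\qquad u_\gamma=\uold+\gamma(\unew-\uold),\\
  r(\gamma)=\eta(u_\gamma)-\etaold-\gamma(\etanew-\etaold).
\end{gathered}
\end{equation}
The method continues with $(t^n,u^n)=(t_{\gamma_n},u_{\gamma_n})$, where $\gamma_n$
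is the root of $r$ nearest to $1$. The nominal step size $h$ is the same in all
steps.

Put $a_i(\omega)=-\sum_{j>i}\alpha_j(\omega)$, $a_i=a_i(\bar\omega)$, and
\[
  \pi(\zeta)=\zeta^{k-1}-\sum_{i=1}^{k-1}a_i\zeta^{k-1-i}
  =\frac{\zeta^k-\sum_j\alpha_j(\bar\omega)\zeta^{k-j}}{\zeta-1}.
\]
Define $\hat a_i$ and $\hat\pi$ from $\hat\alpha$ in the same way. The following
assumptions hold throughout.
\begin{enumerate}
\item[(A1)] \emph{Smoothness.} The functions $\alpha_j,\hat\alpha_j,\Psi,\Theta$
are smooth, with bounded derivatives, for small $h\ge0$, $\omega$ near
$\bar\omega$, and previous values near $\{(u(t),\dots,u(t)):0\le t\le T\}$.
\item[(A2)] \emph{Order $p\ge2$.} If $u^{n-j}=v(t^{n-j})$ for a solution $v$ of
$v'=f(v)$, then $\unew-v(\tnew)$ and $\eta(\unew)-\etanew$ are $\O(h^{p+1})$.
\item[(A3)] \emph{Strong stability.} All roots of $\pi$ lie in the open unit
disk. For $k=1$ this is no restriction.
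\item[(A4)] \emph{Starting values.} We have $t^0=0$, and $t^j=jh+\O(h^p)$,
$u^j=u(t^j)+\O(h^p)$ for $1\le j<k$.
\end{enumerate}
By Taylor's formula, the two differences in (A2) equal
\begin{equation}\label{eq:tauE}
  h^{p+1}\tau(h,\omega,u^{n-1})\qquad\text{and}\qquad h^{p+1}E(h,\omega,u^{n-1}),
\end{equation}
with bounded Lipschitz functions $\tau$ and $E$. We write $\tau(t)$ and $E(t)$ for
their values at $(0,\bar\omega,u(t))$. Positive constants $c,C$ and those in
$\O(\cdot)$ may depend on the problem, the method, and the constants in (A4), but
not on $h$ or $n$.

\begin{remark}\label{rem:matched}
We call the estimate \emph{matched} if $\hat\alpha=\alpha$. This always holds for
one-step methods. It holds for Adams methods with a quadrature estimate based at
$t^{n-1}$, and whenever $\etanew$ is obtained by applying the baseline method to
$\frac{\mathrm d}{\mathrm dt}\eta=\eta'f$. It also covers the conservation of an
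invariant by any method \eqref{eq:method}: if the starting values lie on one level
set, then $\etanew=\eta(u^0)$ is the matched estimate with $\Theta=0$.
\end{remark}

\subsection{Accuracy of the Solution}

We measure the global error and the defects by
\[
  e^n=u^n-u(t^n),\qquad
  \delta^n=u^n-\varphi_{t^n-t^{n-1}}(u^{n-1}),\qquad
  \xi=\max_{1\le i<k}\|\delta^{n-i}\|,
\]
with $\xi=0$ if $k=1$. For steps of length $\O(h)$ near the solution,
\begin{equation}\label{eq:global}
  e^n=e^{n-1}+\delta^n+\O(h\|e^{n-1}\|).
\end{equation}
Step $n$ is \emph{admissible} if $h$, $|\omega-\bar\omega|$, $\xi/h$, and
$\dist(u^{n-1},u([0,T]))$ are below a sufficiently small fixed constant. From now
on, $v$ is the solution with $v(t^{n-1})=u^{n-1}$, so that
$\delta^n=u^n-v(t^n)$.

\begin{lemma}\label{lem:accuracy}
In an admissible step, with $\tau$ and $E$ evaluated as in \eqref{eq:tauE},
\begin{align}
  \unew-v(\tnew)&=\sum_ia_i(\omega)\delta^{n-i}+h^{p+1}\tau+\O(h\xi),
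  \label{eq:unew}\\
  r(1)&=h^{p+1}E+\eta'(u^{n-1})\sum_i(a_i-\hat a_i)(\omega)\,\delta^{n-i}+\O(h\xi).
  \label{eq:r1}
\end{align}
Moreover, for $|\gamma-1|\le1/2$,
\begin{equation}\label{eq:ugamma}
\begin{aligned}
  u_\gamma-v(t_\gamma)
  ={}&\sum_ia_i(\omega)\delta^{n-i}+h^{p+1}\tau
  -\tfrac12M_2h^2(\gamma-1)v''(t^{n-1})\\
  &+\O\bigl((h+|\gamma-1|)(\xi+h^{p+1}+h^2|\gamma-1|)\bigr).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta_j=u^{n-j}-v(t^{n-j})$ for $1\le j\le k$, and $\theta_0=\unew-v(\tnew)$.
We have $\theta_1=0$ and
$\theta_j=\theta_{j+1}+\delta^{n-j}+\O(h\|\theta_{j+1}\|)$ for $1\le j<k$. Hence
$\theta_j=-\sum_{1\le i<j}\delta^{n-i}+\O(h\xi)$ for $j\ge1$, and
\[
  \sum_{j=1}^k\alpha_j(\omega)\theta_j=\sum_ia_i(\omega)\delta^{n-i}+\O(h\xi).
\]
The same holds with $\hat\alpha$ and $\hat a$. Now compare \eqref{eq:method} with
the step taken from the values $v(t^{n-j})$. The terms $h\Psi$ and $h\Theta$ change
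by $\O(h\xi)$, which gives \eqref{eq:unew}. All points involved lie within $\O(h)$
of $u^{n-1}$, so that $\eta'=\eta'(u^{n-1})+\O(h)$ there. This gives
\eqref{eq:r1}, since $r(1)=\eta(\unew)-\etanew$.

Finally,
\begin{align*}
  u_\gamma-v(t_\gamma)={}&\theta_0+(\gamma-1)\Bigl(\theta_0-\sum_j\nu_j\theta_j\Bigr)\\
  &+(\gamma-1)\Bigl[v(\tnew)-\sum_j\nu_jv(t^{n-j})\Bigr]
  -\bigl[v(t_\gamma)-v(\tnew)\bigr].
\end{align*}
The first square bracket is $M_1hv'(\tnew)-\frac12M_2h^2v''(t^{n-1})+\O(h^3)$.
Since $t_\gamma-\tnew=(\gamma-1)M_1h$, the second is
$(\gamma-1)M_1hv'(\tnew)+\O((\gamma-1)^2h^2)$. This proves \eqref{eq:ugamma}.
\end{proof}

\subsection{Existence and Accuracy of the Relaxation Parameter}

Near a degenerate time, $q$ no longer describes $r'(1)$ accurately enough. We
replace it by means of the Bregman divergence
$D(x,y)=\eta(x)-\eta(y)-\eta'(y)(x-y)$, setting
\begin{equation}\label{eq:Q}
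  Q=Q(h,\omega,u^{n-1})=\frac{2}{M_2h^2}\sum_j\nu_jD\bigl(v(t^{n-j}),v(\tnew)\bigr).
\end{equation}
Taylor's formula shows that
\begin{equation}\label{eq:Qexp}
  Q(h,\omega,y)=\eta''(y)\bigl(f(y),f(y)\bigr)+hQ_1(h,\omega,y),
\end{equation}
where $Q_1$ is smooth with bounded derivatives. Put
\[
  w=|Q|,\qquad \beta=h^{p-1}+\xi/h+|r(1)|/h^2 .
\]

\begin{lemma}\label{lem:gamma}
There are $c_0,c_1>0$ with the following property. In an admissible step with
$\beta(w+h)\le c_0w^2$, the function $r$ has exactly one root $\gamma_n$ in
$|\gamma-1|\le c_1w/(w+h)$. It satisfies $|\gamma_n-1|\le4|r(1)|/(h^2w)$, and
\begin{equation}\label{eq:recursion}
  \delta^n=\sum_ia_i\delta^{n-i}+h^{p+1}\tau+\frac{r(1)}{Q}\,v''(t^{n-1})
  +\O\Bigl(\vartheta\Bigl(\xi+h^{p+1}+\frac{|r(1)|}{w}\Bigr)\Bigr),
\end{equation}
where $\vartheta=h+|\omega-\bar\omega|+\beta(w+h)/w^2$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:relax} gives the identity
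\begin{equation}\label{eq:rprime}
  r'(1)=r(1)+\sum_j\nu_jD(u^{n-j},\unew).
\end{equation}
Both partial derivatives of $D(x,y)$ are $\O(\|x-y\|)$. Thus replacing $u^{n-j}$
and $\unew$ by the values of $v$ changes the sum by $\O(h(\xi+h^{p+1}))$, and
\begin{equation}\label{eq:rprimeQ}
  r'(1)=\tfrac12M_2h^2\bigl(Q+\O(\beta)\bigr).
\end{equation}
Take $c_0\le1$, so that $\xi/h\le\beta\le w$. We have
$r''(\gamma)=\eta''(u_\gamma)(\unew-\uold,\unew-\uold)$ and
$\unew-\uold=M_1hf(u^{n-1})+\O(h^2+\xi)$. By \eqref{eq:Qexp},
$|r''(\gamma)|\le Ch^2(w+h)$ for $|\gamma-1|\le1/2$. Therefore
\[
  r'(\gamma)=\tfrac12M_2h^2Q
  \Bigl(1+\O\Bigl(\frac\beta w+|\gamma-1|\frac{w+h}{w}\Bigr)\Bigr).
\]
Choose $c_1\le1/2$ and $c_0\le c_1/4$ so small that the last factor lies in
$[1/2,3/2]$ on the stated interval. There, $r$ is monotone and $|r'|\ge h^2w/4$.
Since $4|r(1)|/(h^2w)\le4\beta/w\le c_1w/(w+h)$, the root exists, is unique, and
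satisfies the stated bound. The mean value theorem now yields
\[
  -\tfrac12M_2h^2(\gamma_n-1)=\frac{r(1)}Q\bigl(1+\O(\beta(w+h)/w^2)\bigr).
\]
Insert this into \eqref{eq:ugamma} and use $|\gamma_n-1|\le4\vartheta$.
\end{proof}

\begin{theorem}\label{thm:local}
There is a constant $K$ such that every admissible step from exact previous values
with $|Q|\ge Kh^{p/2}$ has a relaxation parameter, and
\[
  \gamma_n=1+\O(h^{p-1}/|Q|),\qquad u^n-u(t^n)=\O(h^{p+1}/|Q|).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:gamma} with $\xi=0$ and $\beta=\O(h^{p-1})$.
\end{proof}

\begin{remark}
This argument uses only the two error bounds in (A2), and neither (A3) nor the
form \eqref{eq:method}. The case $|Q|\ge c$ gives the estimates of
\cite[Theorems~2.13 and~2.14]{rlk}.
\end{remark}

\section{Convergence Through Degenerate Points}\label{sec:global}

In this section the estimate is matched. Then \eqref{eq:r1} reduces to
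\begin{equation}\label{eq:r1matched}
  r(1)=h^{p+1}E+\O(h\xi).
\end{equation}
The factor $h$ in front of $\xi$ limits the amplification of earlier defects when
we divide by $Q$.

Let $\Delta_n=(\delta^n,\dots,\delta^{n-k+2})$, and let $A$ be the companion
operator of the recursion $\delta^n=\sum_ia_i\delta^{n-i}$ on $X^{k-1}$. For $k=1$,
take $\Delta_n=\delta^n$, $\Delta_0=0$, and $A=0$. By (A3), we can fix
$\varrho_0<1$ greater than the spectral radius of $A$. The equivalent norm
$\|\Delta\|_*=\sup_{l\ge0}\varrho_0^{-l}\|A^l\Delta\|$ then satisfies
$\|A\Delta\|_*\le\varrho_0\|\Delta\|_*$.

\subsection{A Criterion in Terms of the Exact Solution}

Define
\begin{equation}\label{eq:qh}
  q_h(t)=Q(h,\bar\omega,u(t-h))
  =\frac{2\sum_j\nu_jD(u(t-jh),u(t))}{h^2\sum_j\nu_jj^2},
  \qquad w_n=|q_h(nh)|.
\end{equation}
By \eqref{eq:Qexp}, $q_h(t)$ is smooth in $(h,t)$ and $q_0=q$. Because relaxation
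shifts the time grid, a grid point could drift onto a zero of $q_h$. The second
inequality in \eqref{eq:criterion} below prevents this.

\begin{lemma}\label{lem:criterion}
There are $\varrho\in(0,1)$, $C_0\ge1$, and $c_2>0$ such that the following holds
for small $h$ and $N\le T/h$. Suppose that $w_n>0$ for $k\le n\le N$, and put
\begin{equation}\label{eq:z}
  z_{k-1}=C_0h^p,\qquad
  z_n=\varrho z_{n-1}+C_0\frac{h(h^p+z_{n-1})}{w_n},\qquad
  S=\frac1h\sum_{n=k-1}^Nz_n .
\end{equation}
If
\begin{equation}\label{eq:criterion}
  \frac{(h^p+z_{n-1})(w_n+h)}{hw_n^2}\le c_2
  \quad\text{and}\quad S\le c_2w_n\qquad(k\le n\le N),
\end{equation}
then Lemma~\ref{lem:gamma} applies in all steps $k\le n\le N$, with
$|Q-q_h(nh)|\le w_n/2$, and
\begin{equation}\label{eq:bounds}
  \|\Delta_n\|_*\le z_n,\quad
  |\gamma_n-1|\le C\frac{h^p+z_{n-1}}{hw_n},\quad
  |t^n-nh|\le CS,\quad \|e^n\|\le ChS .
\end{equation}
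\end{lemma}

\begin{proof}
We prove the first two bounds by induction and deduce the other two from them. The
constants $C$ below do not depend on $C_0$ or $c_2$. By (A4),
$\|\Delta_{k-1}\|_*\le z_{k-1}$ for large $C_0$.

Assume the first two bounds for the steps $l<n$. By \eqref{eq:z} and
\eqref{eq:criterion}, $|\gamma_l-1|\le C\min\{z_l/h^2,c_2\}$. Since
$t^l-t^{l-1}-h=(\gamma_l-1)M_1h$, it follows that
\[
  |t^l-lh|\le CS,\qquad h|\omega-\bar\omega|\le CS,\qquad
  |\omega-\bar\omega|\le C(c_2+h),
\]
where $\omega$ belongs to step $n$. Gronwall's inequality and \eqref{eq:global} give
$\|e^l\|\le ChS$. As $w_n$ is bounded, $S+\xi/h\le Cc_2$. Hence step $n$ is
admissible for small $c_2$, and \eqref{eq:Qexp} gives
\[
  |Q-q_h(nh)|\le C\|u^{n-1}-u((n-1)h)\|+Ch|\omega-\bar\omega|\le CS\le w_n/2 .
\]
By \eqref{eq:r1matched}, $\beta\le C(h^p+z_{n-1})/h$. Thus
Lemma~\ref{lem:gamma} applies, with $\vartheta\le C(c_2+h)$. It yields the bound on
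$\gamma_n$, with a constant that does not depend on the one in the induction
hypothesis, and
\[
  \|\Delta_n\|_*\le(\varrho_0+C\vartheta)z_{n-1}+C\frac{h(h^p+z_{n-1})}{w_n}.
\]
The right-hand side is at most $z_n$ if $\varrho=(1+\varrho_0)/2$, $C_0$ is large,
and $c_2$ and $h$ are small.
\end{proof}

\subsection{Existence and Global Error for Simple Zeros}

Suppose that the zeros $s_1<\dots<s_J$ of $q$ in $[0,T]$ are simple and lie in
$(0,T)$. By the implicit function theorem, $q_h$ has exactly $J$ zeros
$s_i(h)=s_i+\O(h)$ there, and they depend smoothly on $h$. If $J\ge1$, put
\begin{equation}\label{eq:eps}
  \eps=\eps(h)=\min_i\dist\bigl(s_i(h)/h,\mathbb Z\bigr),\qquad
  d_n=h+\min_i|nh-s_i| .
\end{equation}
The number $\eps$ is determined by $h$, $\nu$, $\eta$, and the exact solution. It
does not depend on the baseline method.

\begin{theorem}\label{thm:main}
Consider a relaxation method with a matched estimate, and let the zeros of $q$ be
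as above. There are $K,C,h_0>0$ such that the following holds for $h\le h_0$.
\begin{enumerate}
\item[(i)] If $J=0$ and $p\ge2$, all steps with $nh\le T$ exist,
$\gamma_n=1+\O(h^{p-1})$, and $e^n=\O(h^p)$.
\item[(ii)] If $J\ge1$, $p\ge3$, and
\begin{equation}\label{eq:nonres}
  \eps(h)\ge Kh^{(p-2)/2},
\end{equation}
then all steps with $nh\le T$ exist, $|\gamma_n-1|\le Ch^{p-1}/(\eps d_n)$, and
\begin{equation}\label{eq:expansion}
  \Bigl\|u^n-u(t^n)-h^p\sum_{i=1}^J\frac{E(s_i)\,u''(s_i)}{\pi(1)\,q'(s_i)}
  \log\bigl(h+|nh-s_i|\bigr)\Bigr\|\le C\frac{h^p}{\eps}.
\end{equation}
\item[(iii)] For $H\le h_0$ and $\eps_0>0$, the set $\{h\le H:\eps(h)<\eps_0\}$ has
measure at most $C\eps_0H$. In particular, the step sizes violating
\eqref{eq:nonres} form a fraction $\O(H^{(p-2)/2})$ of $(0,H]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N=\lfloor T/h\rfloor$, fix $\varrho_1\in(\varrho,1)$, and write \eqref{eq:z} as
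\[
  z_n=\lambda_nz_{n-1}+C_0h^{p+1}/w_n,\qquad\lambda_n=\varrho+C_0h/w_n .
\]
In case (i), $w_n\ge c$. Hence $z_n\le C(h^{p+1}+\varrho_1^nh^p)$ and
$S\le Ch^{p-1}$, and Lemma~\ref{lem:criterion} gives the claim. We prove (ii) in
three steps, with constants independent of $K\ge1$.

\emph{Step 1: Existence.} Let $n_i$ be an integer nearest to $s_i(h)/h$, and call
these $J$ indices critical. Since $q_h\to q$ in $C^1$, we have
$|q_h(t)|\ge c\min_i|t-s_i(h)|$ on $[0,T]$. Thus
\[
  c\eps h\le w_{n_i}\le Ch,\qquad w_n\ge cd_n\quad\text{for non-critical }n .
\]
For non-critical $n$, the factors $\lambda_n$ are bounded, and only $\O(1)$ of them
exceed $\varrho_1$. A product of $l$ consecutive non-critical factors is therefore
at most $C\varrho_1^l$. Put $n_0=k-1$ and $n_{J+1}=N+1$. Using
$d_n\le(1+l)d_{n-l}$, we obtain
\begin{equation}\label{eq:zbound}
  z_n\le C\varrho_1^{\,n-n_i}z_{n_i}+Ch^{p+1}/d_n\qquad(n_i\le n<n_{i+1}).
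\end{equation}
The gaps $n_{i+1}-n_i$ are at least $c/h$, whereas $1/\eps\le h^{-(p-2)/2}$.
Induction on $i=1,\dots,J$ now gives
\begin{equation}\label{eq:zcrit}
  z_{n_i-1}\le Ch^p,\qquad z_{n_i}\le Ch^p/\eps .
\end{equation}
Consequently $z_n\le Ch^p/\eps$ for all $n$, and
$S\le Ch^{p-1}(\eps^{-1}+|\log h|)$.

The first quotient in \eqref{eq:criterion} is at most $Ch^{p-2}/\eps^2\le C/K^2$ at
critical indices. At the others it is at most
$Ch^{p-1}/(\eps d_n)\le Ch^{1/2}$. Furthermore,
\[
  S/w_n\le Ch^{p-2}\bigl(\eps^{-2}+\eps^{-1}|\log h|\bigr)
  \le C/K^2+Ch^{1/2}|\log h| .
\]
Hence Lemma~\ref{lem:criterion} applies for large $K$ and small $h$. The bound on
$\gamma_n$ follows from \eqref{eq:bounds} and \eqref{eq:zcrit}.

\emph{Step 2: The singular part of the defects.} Put
\[
  g_n=\delta^n-\sum_ia_i\delta^{n-i},\qquad F(t)=E(t)u''(t)/q(t).
\]
Fix a large constant $L$. The $\O(1)$ indices with $d_n<Lh$, which include the
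critical ones, satisfy $g_n=\O(h^p/\eps)$.

Now let $d_n\ge Lh$. Since $S\le c_2w_{n_1}\le Ch$, we have
$u^{n-1}=u(nh)+\O(h)$. As $|q(nh)|\ge cd_n$, \eqref{eq:Qexp} shows that
$1/Q=(1+\O(h/d_n))/q(nh)$. Since $h^{p-2}\le\eps$, the bounds of Step~1 give
$|\gamma_l-1|\le Ch/d_l$ for all $l$, and then $\vartheta\le Ch/d_n$. In particular,
$E(h,\omega,u^{n-1})=E(nh)+\O(h/d_n)$. Equations \eqref{eq:recursion} and
\eqref{eq:r1matched} yield
\begin{equation}\label{eq:g}
  g_n=h^{p+1}F(nh)+\O\bigl(h^{p+1}+h^{p+2}/d_n^2+hz_{n-1}/d_n\bigr).
\end{equation}
By \eqref{eq:zbound}, \eqref{eq:zcrit}, and $\sum_nd_n^{-2}\le Ch^{-2}$, the norms of
the remainders in \eqref{eq:g} sum to $\O(h^p/\eps)$.

\emph{Step 3: Cancellation.} Let $b_i=E(s_i)u''(s_i)/q'(s_i)$. The function
$F(t)-\sum_ib_i/(t-s_i)$ is bounded. Comparison with an integral on each side of
$s_i$ gives, uniformly in $n$,
\[
  \sum_{\substack{k\le l\le n\\ d_l\ge Lh}}\frac{h}{lh-s_i}
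  =\log\bigl(h+|nh-s_i|\bigr)+\O(1).
\]
Indeed, for $nh>s_i$ the terms to the left of $s_i$ contribute $\log h+\O(1)$, and
those to the right contribute $\log(1+(nh-s_i)/h)+\O(1)$. On the other hand,
$\sum_{l=k}^ng_l=\pi(1)\sum_{l=k}^n\delta^l+\O(\max_lz_l)$, and $\pi(1)\ne0$ by
(A3). Therefore
\[
  \Sigma_n:=e^{k-1}+\sum_{l=k}^n\delta^l
  =\frac{h^p}{\pi(1)}\sum_ib_i\log\bigl(h+|nh-s_i|\bigr)+\O(h^p/\eps).
\]
The logarithm is integrable, so $h\sum_l\|\Sigma_l\|\le Ch^p/\eps$. By
\eqref{eq:global},
\[
  \|e^n-\Sigma_n\|\le Ch\sum_{l=k-1}^{n-1}\bigl(\|e^l-\Sigma_l\|+\|\Sigma_l\|\bigr),
\]
and Gronwall's inequality proves \eqref{eq:expansion}.

For (iii), we may assume $\eps_0\le1/2$. The map $h\mapsto s_i(h)/h$ has derivative
$-s_ih^{-2}(1+\O(h))$. The preimage of $(n-\eps_0,n+\eps_0)$ thus has length
$\O(\eps_0/n^2)$. Summing over $n\ge c/H$ gives the claim.
\end{proof}

\begin{remark}
If $\eps\ge\eps_0$ for a fixed $\eps_0>0$, the error is $\O(h^p)$ at the final time
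and on every closed interval without degenerate times. Thus the full order is
recovered after each zero. Within $\O(h)$ of a zero with $E(s_i)u''(s_i)\ne0$, the
error has exact order $h^p|\log h|$.
\end{remark}

\subsection{Sharpness of the Step Size Condition}

The windows excluded by \eqref{eq:nonres} accumulate at $h=0$. In general, they
cannot be narrowed by more than a constant factor.

\begin{theorem}\label{thm:sharp}
Let $k=1$, $J=1$, and $p\ge3$. Let $B$ be the value of $\eta'''(u)(u',u',u')$ at
$s_1$, and suppose that $E(s_1)B>0$. There is $c_3>0$ such that, for every
$\Gamma\ge1$ and all sufficiently small $h$ with $\eps(h)\le c_3h^{(p-2)/2}$, the
steps $n<n_1$ exist, but in step $n_1$ the function $r$ has no root with
$0<|\gamma|\le\Gamma$.
\end{theorem}

\begin{proof}
We may assume $B>0$ and $E(s_1)>0$. There is no critical index before $n_1$, so
\eqref{eq:zbound} holds for $i=0$. Hence Lemma~\ref{lem:criterion} applies with
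$N=n_1-1$ and $S=\O(h^{p-1}|\log h|)$. By \eqref{eq:bounds}, step $n_1$ has
\[
  |Q|\le w_{n_1}+CS\le(Cc_3+o(1))h^{p/2}.
\]
Since $r(0)=0$, we can write $R(\gamma):=r(\gamma)/\gamma=\int_0^1r'(s\gamma)\,\mathrm ds$.
For $|\gamma|\le\Gamma$, we have $r'''(\gamma)=h^3(B+o(1))$ and thus
$R''(\gamma)\ge Bh^3/4$. Moreover, $R(1)=h^{p+1}(E(s_1)+o(1))$, and
$R'(1)=r'(1)-r(1)=\O(h^2|Q|+h^{p+1})$ by \eqref{eq:rprimeQ}. It follows that
\[
  R(\gamma)\ge R(1)-\frac{2R'(1)^2}{Bh^3}
  \ge h^{p+1}\bigl(E(s_1)-Cc_3^2+o(1)\bigr),
\]
which is positive for small $c_3$.
\end{proof}

\begin{remark}
The factor $1/\eps$ in \eqref{eq:expansion} is also attained. Let $k=J=1$ and
$E(s_1)u''(s_1)\ne0$, and take $K$ large. In step $n_1$ we have $|Q|\le C\eps h$ and
$\vartheta\le h+C/K^2$, so \eqref{eq:recursion} gives
$\|\delta^{n_1}\|\ge ch^p/\eps$. By \eqref{eq:global}, the error jumps by this amount
in a single step.
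\end{remark}

\section{Relaxation Methods With Longer Secants}\label{sec:long}

The identity \eqref{eq:rprime} holds for secants of any length. Near degenerate
times we can therefore use an older solution value as base point. Such a step is
close to the directional projections of \cite{calvo06}, with the direction taken
from the computed trajectory. Assume that
\begin{equation}\label{eq:H}
  \max\Bigl\{|q(t)|,\ \max_{0\le s\le t}|D(u(s),u(t))|\Bigr\}>0
  \qquad\text{for all }t\in[0,T].
\end{equation}
This allows multiple zeros and whole intervals of zeros of $q$. By continuity, the
left-hand side is at least $3\kappa$ for some $\kappa>0$. We choose the base point
as follows.
\begin{enumerate}
\item If $|\eta''(u^{n-1})(f(u^{n-1}),f(u^{n-1}))|\ge\kappa$, take the usual step.
\item Otherwise, pick any $l<n$ with $|D(u^l,\unew)|\ge\kappa$, and use
$(\told,\uold,\etaold)=(t^l,u^l,\eta(u^l))$ in \eqref{eq:relax}.
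\end{enumerate}
Each step still solves one scalar equation and retains the linear invariants of the
baseline method. An invariant $\eta$ is still conserved exactly.

\begin{theorem}\label{thm:long}
Let the estimate be matched, let $p\ge2$, and assume \eqref{eq:H}. For every
sufficiently small $h$, all steps of this method with $nh\le T$ exist, and
$\gamma_n=1+\O(h^{p-1})$ and $u^n-u(t^n)=\O(h^p)$ uniformly in $n$.
\end{theorem}

\begin{proof}
Let $\varrho=(1+\varrho_0)/2$. We show by induction that
\[
  \|\Delta_l\|_*\le C_1(h^{p+1}+\varrho^lh^p),\qquad|t^l-t^{l-1}-h|\le C_2h^p .
\]
The starting values satisfy this by (A4). If it holds before step $n$, then
$e^l=\O(h^p)$ by \eqref{eq:global}, $t^l-lh=\O(h^{p-1})$, and step $n$ is admissible
for small $h$. We claim that this step exists and satisfies
\begin{equation}\label{eq:longstep}
  \|\Delta_n\|_*\le(\varrho_0+o(1))\|\Delta_{n-1}\|_*+Ch^{p+1},\qquad
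  |t^n-\tnew|+h|\gamma_n-1|\le C(h^p+\xi),
\end{equation}
with $C$ independent of $C_1$ and $C_2$.

In a usual step, $|Q|\ge\kappa/2$ and $\vartheta=o(1)$. The claim follows from
Lemma~\ref{lem:gamma} and \eqref{eq:r1matched}.

In the other case, $|q(nh)|<2\kappa$. Hence $|D(u(s),u(nh))|\ge3\kappa$ for some
$s\le nh$, and an index $l<n$ with $|lh-s|\le h$ is a valid choice. For every valid
choice, \eqref{eq:rprime} gives $|r'(1)|\ge\kappa/2$, and $r''$ is bounded on a
fixed neighborhood of $1$. Thus there is a root with
$|\gamma_n-1|\le C|r(1)|\le C(h^{p+1}+h\xi)$. The differences $u^n-\unew$ and
$t^n-\tnew$ obey the same bound, so \eqref{eq:unew} gives \eqref{eq:longstep}.

The induction closes if we choose $C_1$ large, then $C_2$ large, and then $h$ small.
\end{proof}

\begin{remark}
Condition \eqref{eq:H} holds if $X=\mathbb R^d$, $f$ and $\eta$ are real analytic,
$\eta$ is an invariant, $q(0)\ne0$, and $u([0,T])$ lies in no affine hyperplane.
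Indeed, if it failed at some $t>0$, then $\eta'(u(t))(u(s)-u(t))$ would vanish for
$s\le t$, and by analyticity for all $s$. This forces $\eta'(u(t))=0$.
Differentiating $\eta\circ\varphi_t=\eta$ gives $\eta'(u^0)=0$, and so
$q(0)=-\eta'(u^0)u''(0)=0$, a contradiction.
\end{remark}

\begin{remark}
For a dissipated $\eta$, a long step with $\etanew\le\eta(u^l)$ guarantees
$\eta(u^n)\le\eta(u^l)$. This is weaker than monotonicity from step to step.
\end{remark}

\section{Stability for General Estimates of the Functional}\label{sec:stability}

For multistep methods with negative coefficients, \cite[Section~3.3]{rlk} computes
$\etanew$ from one previous value of $\eta$ and a positive quadrature rule,
following \cite{calvo10}. In general this estimate is not matched. By \eqref{eq:r1}
and \eqref{eq:recursion}, relaxation then changes the recursion for the defects at
leading order, even without degenerate times. Let $k\ge2$ and $q\ne0$ on $[0,T]$,
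and define
\begin{equation}\label{eq:pit}
  \mu(t)=\frac1{q(t)}\frac{\mathrm d^2}{\mathrm dt^2}\eta(u(t)),\qquad
  \pi_t=\mu(t)\pi+(1-\mu(t))\hat\pi ,
\end{equation}
as well as $G=\eta'(u^0)\tau(0)+(\mu(0)-1)E(0)$.

\begin{theorem}\label{thm:stability}
Let $q\neq0$ on $[0,T]$.
\begin{enumerate}
\item[(i)] Suppose that the roots of $\pi_t$ lie in the open unit disk for all
$t\in[0,T]$, and that the starting errors are $\O(h^{p+1})$. Then, for small $h$, all
steps with $nh\le T$ exist, $\gamma_n=1+\O(h^{p-1})$, and $e^n=\O(h^p)$.
\item[(ii)] Suppose that $\pi_0$ has a root of modulus greater than one and $G\ne0$.
Take exact starting values at $t^j=jh$. There are $\sigma,C_1>0$ such that, for all
small $h$, the function $r$ has no root in $[1-\sigma,1+\sigma]$ in some step
$n\le C_1|\log h|$. If $G=0$, the same holds after a suitable perturbation of
$u^{k-1}$ of size $\O(h^{p+1})$.
\end{enumerate}
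\end{theorem}

\begin{proof}
Define the operator $P(t)y=u''(t)\,\eta'(u(t))y/q(t)$. Since
$\frac{\mathrm d^2}{\mathrm dt^2}\eta(u)=q+\eta'(u)u''$, we have
$P^2=(\mu-1)P$ and $\eta'(u)P=(\mu-1)\eta'(u)$. For $t\in[0,T]$, put
\[
  \vartheta'=h+|\omega-\bar\omega|+\xi/h^2+\|u^{n-1}-u(t)\| .
\]
If $\vartheta'$ is small, then $w\ge c$ and $\beta\le C\vartheta'$. Thus
Lemma~\ref{lem:gamma} and \eqref{eq:r1} give
$|\gamma_n-1|\le C(h^{p-1}+\xi/h^2)$ and
\begin{equation}\label{eq:linear}
  \delta^n=\sum_i\bigl(a_i+(a_i-\hat a_i)P(t)\bigr)\delta^{n-i}
  +h^{p+1}\Bigl(\tau+\frac{Eu''}q\Bigr)(t)+\O\bigl(\vartheta'(\xi+h^{p+1})\bigr).
\end{equation}
Let $A(t)$ be the companion operator of the homogeneous part. If $\zeta$ is in its
spectrum, then $\pi(\zeta)I+(\pi-\hat\pi)(\zeta)P(t)$ is not invertible. The
spectrum of $P$ is contained in $\{0,\mu-1\}$, so $\zeta$ is a root of $\pi$ or of
$\pi_t$.

(i) The spectra of all $A(t)$ lie inside a fixed circle of radius less than one.
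Cauchy's formula on this circle and compactness of $[0,T]$ give an integer $L$ with
$\|A(t)^L\|\le1/2$ for all $t$. The norms
$\|\Delta\|_t=\sum_{l=0}^{L-1}2^{l/L}\|A(t)^l\Delta\|$ are uniformly equivalent and
Lipschitz in $t$, and $\|A(t)\Delta\|_t\le2^{-1/L}\|\Delta\|_t$.

Suppose that $\|\Delta_l\|_{lh}\le C'h^{p+1}$ for $l<n$. Then
$\gamma_l=1+\O(h^{p-1})$, $t^l-lh=\O(h^{p-1})$, and $e^l=\O(h^p)$. Hence
$\vartheta'=o(1)$ for $t=nh$, and \eqref{eq:linear} gives
\[
  \|\Delta_n\|_{nh}\le(2^{-1/L}+o(1))\|\Delta_{n-1}\|_{(n-1)h}+Ch^{p+1}.
\]
Here $C$ is independent of $C'$, so the induction closes for large $C'$.

(ii) Suppose that $|\gamma_n-1|\le\sigma$ for all
$n\le N=\lfloor C_1|\log h|\rfloor$. Then $|\omega-\bar\omega|\le C\sigma$.
Inductively, the steps are admissible and \eqref{eq:ugamma} gives
\[
  \|\Delta_n\|_*\le\bigl(\varrho_0+C(\sigma+h)\bigr)\|\Delta_{n-1}\|_*
  +C(\sigma+h)h^2 .
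\]
For small $\sigma$ and $h\le\sigma$, it follows that $\|\Delta_n\|\le C\sigma h^2$
and $\|u^n-u^0\|\le CNh$. Thus, for small $h$, \eqref{eq:linear} holds with $t=0$
and $\vartheta'\le C\sigma$. In terms of $Y_n=(h^{-p-1}\Delta_n,1)$, this means
\[
  \|Y_n-\mathcal AY_{n-1}\|\le C\sigma\|Y_{n-1}\|,\qquad\|Y_n\|\le Ch^{1-p},
\]
where the linear operator $\mathcal A$ has finite spectrum and does not depend on
$h$. Let $Y=Y^++Y^-$ be the spectral splitting corresponding to $|\zeta|>1$ and
$|\zeta|\le1$. In suitable equivalent norms,
$\|\mathcal AY^+\|\ge\lambda_+\|Y^+\|$ and $\|\mathcal AY^-\|\le\lambda_-\|Y^-\|$,
with $1<\lambda_-<\lambda_+$.

We check that $Y_{k-1}^+\ne0$. Along the unperturbed iteration
$Y\mapsto\mathcal AY$, the numbers $y_n=h^{-p-1}\eta'(u^0)\delta^n$ satisfy a
linear recursion with characteristic polynomial $\pi_0$ and constant forcing $G$.
For exact starting values,
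\[
  \sum_ny_nx^n=\frac{Gx^k}{(1-x)\,\pi^*(x)},\qquad\pi^*(x)=x^{k-1}\pi_0(1/x).
\]
If $G=0$, add $h^{p+1}y$ to $u^{k-1}$, where $\eta'(u^0)y=1$. Such a $y$ exists,
since otherwise $\mu(0)=1$ and $\pi_0=\pi$. The generating function is then
$x^{k-1}/\pi^*(x)$. In both cases it has a pole in the open unit disk. So $y_n$ grows
exponentially along a subsequence, and $Y_{k-1}^+\ne0$.

As $Y_{k-1}$ does not depend on $h$, there is a fixed $\Lambda\ge1$ with
$\|Y_{k-1}^-\|\le\Lambda\|Y_{k-1}^+\|$. If this inequality holds for $Y_{n-1}$, then
\[
  \|Y_n^+\|\ge(\lambda_+-C\Lambda\sigma)\|Y_{n-1}^+\|,\qquad
  \|Y_n^-\|\le(\lambda_-+C\sigma)\Lambda\|Y_{n-1}^+\| .
\]
For small $\sigma$ it therefore persists, and $\|Y_N\|\ge c\lambda_-^N$. With
$C_1=p/\log\lambda_-$, this contradicts $\|Y_N\|\le Ch^{1-p}$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Pendulum]
Let $x'=y$, $y'=-\sin x$, and $\eta=y^2/2-\cos x$. On a rotating orbit of energy
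$\eta_0>1$,
\[
  q=y^2\cos x+\sin^2x=\cos^2x+2\eta_0\cos x+1 .
\]
There are two simple zeros per revolution, at $\cos x=-\eta_0+(\eta_0^2-1)^{1/2}$.
Theorem~\ref{thm:main} applies on any interval with non-degenerate endpoints. At the
zeros, $u''\ne0$ and $\eta'(u)u^{(4)}=3y^4\cos x\neq0$. For the third-order
Adams--Bashforth method, $E=-\frac38\eta'(u)u^{(4)}$, so every logarithmic term in
\eqref{eq:expansion} is present.
\end{example}

\begin{example}[Kepler problem]
Let $x''=-x/|x|^3$ and $\eta=|x'|^2/2-1/|x|$. On an ellipse with semi-major axis $1$
and eccentricity $e$,
\[
  q=|x|^{-5}\bigl(2|x|^2-3|x|+3(1-e^2)\bigr).
\]
This function has no zeros if $e^2<5/8$, and four simple zeros per period if
$5/8<e^2<1$. These cases fall under parts (i) and (ii) of Theorem~\ref{thm:main},
respectively.
\end{example}

\begin{example}[Breakdown for arbitrarily small step sizes]
Let $x'=1$, $y'=g'(x)$, and $\eta=y-g(x)$, on a short interval during which $x$
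crosses $0$. For $g=\sin$, the classical fourth-order Runge--Kutta method reduces to
Simpson's rule, so that $E(s_1)=1/2880$ and $B=1$. For $g(x)=x^3+x^{p+1}$, the Taylor
method of order $p\ge3$ has $E(s_1)=-1$ and $B=-6$. Theorem~\ref{thm:sharp} applies
in both cases. Hence the exponent in \eqref{eq:nonres} is optimal for every $p\ge3$.
\end{example}

\begin{example}[Instability of relaxation BDF4]
Let $u'=-u$, $u^0=1$, and $\eta=u^2/2$, so that $q>0$ and $\mu=2$. Use variable step
size BDF4 with $\uold=u^{n-1}$. Compute $\etanew$ from $\eta(u^{n-1})$ by two-point
Gauss quadrature along the BDF interpolation polynomial. Then $\hat\pi=\zeta^3$ and
\[
  25\,\pi=25\zeta^3-23\zeta^2+13\zeta-3,\qquad
  25\,\pi_t=25\zeta^3-46\zeta^2+26\zeta-6 .
\]
Since $\pi_t(1)<0$, there is a real root greater than $1$. The error constants of
BDF4 and of the Gauss rule give $\tau(0)=-12/125$ and $E(0)=-12/125-1/270$, so $G<0$.
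By Theorem~\ref{thm:stability}(ii), no relaxation parameter near $1$ exists after at
most $\O(|\log h|)$ steps, although $\eta$ is strictly convex and the starting values
are exact. Thus the one-step estimates of \cite{rlk} do not imply zero-stability. With
the matched estimate, the same method has global order four by
Theorem~\ref{thm:main}(i).
\end{example}

\section{Summary and Conclusions}\label{sec:summary}

Non-degeneracy is not necessary for relaxation to converge. With a matched estimate,
methods of order $p\ge3$ cross simple zeros of $\eta''(f,f)$ for all step sizes
outside explicit windows whose density tends to zero. The width of the windows, the
loss of accuracy near them, and the logarithmic peaks of the error are all sharp.
Under \eqref{eq:H}, longer secants remove these effects for every $p\ge2$. For
estimates that are not matched, stability depends on the polynomials
\eqref{eq:pit}, and hence on the problem as well as on the method.

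Our constants depend on derivatives of $f$, so the results are not uniform in
stiffness. Weakly stable methods, second-order methods with short secants at
degenerate times, and the case of roots of $\pi_t$ on the unit circle are not
covered by the global theorems.

\end{document}
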